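# The hydrostatic limit in maximal $L^p$–$L^q$ regularity by two Gronwall estimates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Furukawa, Giga, Hieber, Hussein, Kashiwabara and Wrona proved that the scaled Navier–Stokes equations converge to the primitive equations at rate $O(\varepsilon)$ in maximal $L^p$–$L^q$ regularity norms. We give a short proof for the same exponents and data. The pressure equation shows that the full velocity obeys a linear estimate, uniform in $\varepsilon$, whose coefficient involves only the horizontal velocity. It also shows that the horizontal velocity solves the primitive equations up to a force of size $\varepsilon$. Two applications of one Gronwall lemma then give the theorem. A further short argument improves $O(\varepsilon)$ to $o(\varepsilon)$.

## 1. The theorem

Let $\Omega=(\mathbb R/\mathbb Z)^2\times(\mathbb R/2\mathbb Z)$, with horizontal variable $x$ and vertical variable $z$. Call a vector field $a=(a_H,a_3)$ *admissible* if $\operatorname{div}a=0$, $a_H$ is even in $z$, and $a_3$ is odd in $z$. Such a field is determined by its horizontal part:
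$$a_3=-\int_0^z\operatorname{div}_Ha_H\,d\zeta. \tag{1}$$

Put $L=\partial_t-\Delta$. The primitive equations and the scaled Navier–Stokes equations, for admissible fields $u=(v,w)$ and $u_\varepsilon=(v_\varepsilon,w_\varepsilon)$, are
$$Lv+u\cdot\nabla v+\nabla_H\pi=0,\qquad \partial_z\pi=0, \tag{PE}$$
$$Lu_\varepsilon+u_\varepsilon\cdot\nabla u_\varepsilon+(\nabla_H\pi_\varepsilon,\ \varepsilon^{-2}\partial_z\pi_\varepsilon)=0. \tag{NS}$$

Throughout, $0<\varepsilon\le1$, $0<T<\infty$, $1<p,q<\infty$, and
$$\frac1p+\frac2q-\frac1r\le1,\qquad r:=\max\{q,2\}. \tag{A}$$
This is exactly Assumption (A) of [3]: it says $\frac1p+\frac1q\le1$ if $q\ge2$, and $\frac2{3p}+\frac4{3q}\le1$ if $q\le2$.

Define
$$X=(L^q,W^{2,q})_{1-1/p,\,p}=B^{2-2/p}_{q,p}(\Omega),\qquad E(t)=W^{1,p}(0,t;L^q)\cap L^p(0,t;W^{2,q}).$$
The trace theorem gives $E(t)\hookrightarrow C([0,t];X)$. We use the equivalent norm
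$$\|f\|_{E(t)}^p=\sup_{0\le s\le t}\|f(s)\|_X^p+\int_0^t\big(\|\partial_sf\|_q^p+\|f\|_{W^{2,q}}^p\big)\,ds,$$
which dominates the usual one. As in [3], a solution of (PE) is *strong* if $v\in E(T)$, and a solution of (NS) is *strong* if $u_\varepsilon\in E(T)$.

**Theorem.** *Let $u_0=(v_0,w_0)\in X$ be admissible, and let $u=(v,w)$ be a strong solution of (PE) on $(0,T)$ with $v(0)=v_0$. There is a constant $K$, depending only on $p,q,T$ and $\|v\|_{E(T)}$, with the following property. If $K\varepsilon\|u_0\|_X<1$, then (NS) has a unique strong solution on $(0,T)$ with $u_\varepsilon(0)=u_0$, and*
$$\|u_\varepsilon\|_{E(T)}\le K\|u_0\|_X,\qquad \|v_\varepsilon-v\|_{E(T)}\le K\varepsilon\|u_0\|_X. \tag{2}$$
*Moreover $w\in E(T)$, and*
$$\big\|\big(v_\varepsilon-v,\ \varepsilon(w_\varepsilon-w)\big)\big\|_{E(T)}\le 3K\varepsilon\|u_0\|_X. \tag{3}$$
*In particular, $(v_\varepsilon,\varepsilon w_\varepsilon)\to(v,0)$ in $E(T)$ at rate $O(\varepsilon)$.*

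This contains the main theorem of [3], including the case of equality in (A). As there, the solution of (PE) is given in the statement. It exists for every such $u_0$ and every $T$ by [9], which extends the theorem of Cao and Titi [8]. Our proof uses no result about the primitive equations.

### Previous work

Azérad and Guillén [1] proved weak convergence. Li and Titi [2] proved strong convergence at rate $O(\varepsilon)$ by energy estimates, assuming $v_0\in H^2$ for strong solutions. The $L^p$–$L^q$ theorem is due to Furukawa, Giga, Hieber, Hussein, Kashiwabara and Wrona [3].

The proof in [3] studies the system for $(v_\varepsilon-v,\varepsilon(w_\varepsilon-w))$, which is forced by $\varepsilon(Lw+u\cdot\nabla w)$. It therefore needs a separate regularity theorem saying that $w\in E(T)$. That theorem is obtained by deriving and rearranging an evolution equation for $w$, solving it by a Neumann series near $t=0$, and using the smoothness of solutions of (PE) for $t>0$. The nonlinear terms are treated by several estimates based on the mixed derivative theorem. Finally, a quadratic inequality is iterated over a partition of $[0,T]$.

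The later papers [4, 5, 6] carry this scheme to other boundary conditions, spaces and viscosities. Lemarié [7] treats small data in $\dot B^{1/2}_{2,1}\cap\dot B^{3/2}_{2,1}$. Like us, he compares the two solutions using the smallness of $\partial_z\pi_\varepsilon$, in his case of order $\varepsilon$.

### What is new

We estimate $w_\varepsilon$ itself, rather than $\varepsilon(w_\varepsilon-w)$. The key point, Lemma 4, is that the apparently singular term $\varepsilon^{-2}\partial_z\pi_\varepsilon$ has a bound that is uniform in $\varepsilon$ and at most linear in $w_\varepsilon$. This simplifies the proof as follows.

* The separate regularity theorem disappears. We need no equation for $w$ and no smoothing property of (PE). The fact that $w\in E(T)$ follows at the end by weak compactness.
* No equation for $w_\varepsilon-w$ is needed. The vertical part of (3) is the triangle inequality.
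* One interpolation inequality in space and the ordinary Gronwall lemma replace the fractional time regularity, the mixed derivative theorem and the induction over time intervals.

Sections 2–4 contain the whole proof. Section 5, which is not needed for the Theorem, shows that $w_\varepsilon\to w$ in $E(T)$ and that the left side of (3) is $o(\varepsilon)$. In [3], $w_\varepsilon-w$ is only shown to be bounded in $E(T)$.

### Notation and standard facts

Constants $C$ depend only on $p,q,T$. We write $\bar f=\frac12\int_{-1}^1f\,dz$ and
$$\|f\|_{m,n}=\big\|\,\|f(x,\cdot)\|_{L^n_z}\big\|_{L^m_x},\qquad [f]=\|f\|_{2q,r}+\|\nabla f\|_{2q,r}.$$
All nonlinear terms will be estimated in the single norm $[\,\cdot\,]$. Besides the trace theorem, we use three textbook facts.

**Maximal regularity for the heat equation** [11]. For $f_0\in X$ and $F\in L^p(0,t;L^q)$, the problem $Lf=F$, $f(0)=f_0$ has a unique solution in $E(t)$, and
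$$\|f\|_{E(t)}\le C\big(\|f_0\|_X+\|F\|_{L^p(0,t;L^q)}\big). \tag{4}$$
One constant serves for all $t\le T$, as one sees by extending $F$ by zero.

**The Calderón–Zygmund inequality** [12, Ch. III]. For $\psi\in C_c^\infty(\mathbb R^3)$, one has $\|\nabla^2\psi\|_{L^q(\mathbb R^3)}\le C\|\Delta\psi\|_{L^q(\mathbb R^3)}$.

**Dyadic blocks and Bernstein's inequalities** [13, Ch. 3]. In the dyadic decomposition $f=\sum_{j\ge0}f_j$, each $f_j$ is a trigonometric polynomial of degree $O(2^j)$, and
$$\|f_j\|_q\le C\min\big\{2^{-j(2-2/p)}\|f\|_X,\ 2^{-2j}\|f\|_{W^{2,q}}\big\}. \tag{5}$$
A trigonometric polynomial $\phi$ of degree $O(2^j)$ in $d$ variables satisfies $\|\nabla\phi\|_q\le C2^j\|\phi\|_q$, and $\|\phi\|_m\le C2^{jd(1/q-1/m)}\|\phi\|_q$ for $m\ge q$.

## 2. Linear tools

Let $\nabla_\varepsilon=(\nabla_H,\varepsilon^{-1}\partial_z)$ and $\Delta_\varepsilon=\nabla_\varepsilon\cdot\nabla_\varepsilon$. Inverse Laplacians are set to zero on constants. For fields $f$ with three components and $F$ with two, put
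$$Q_\varepsilon f=\nabla_\varepsilon\Delta_\varepsilon^{-1}\nabla_\varepsilon\cdot f,\qquad PF=F-\nabla_H\Delta_H^{-1}\operatorname{div}_H\bar F.$$
Then
$$Q_\varepsilon(\bar F,0)=(F-PF,0). \tag{6}$$
The first lemma is known (see [3, 10]). We include a proof by scaling.

**Lemma 1.** *The operators $Q_\varepsilon$ and $P$ are bounded on $L^q$, uniformly in $\varepsilon$.*

*Proof.* Let $\phi$ be a trigonometric polynomial on $\Omega$, and fix $0\ne\chi\in C_c^\infty(\mathbb R^3)$. Apply the Calderón–Zygmund inequality to $\chi(x/R,z/R)\,\phi(x,z/\varepsilon)$, divide by $R^{3/q}$, and let $R\to\infty$. The terms with a derivative on $\chi$ tend to zero. For continuous periodic $\theta$, the quantity $R^{-3}\int|\chi(\cdot/R)|^q\theta$ tends to $\|\chi\|_q^q$ times the mean of $\theta$. Hence
$$\|\nabla_\varepsilon^2\phi\|_q\le C\|\Delta_\varepsilon\phi\|_q,$$
with the same constant as on $\mathbb R^3$. This bounds each entry of $Q_\varepsilon$, and (6) then bounds $P$. ∎

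The next lemma is the only place where (A) is used.

**Lemma 2.** *For $f\in W^{2,q}$, one has $[f]^2\le C\|f\|_X\|f\|_{W^{2,q}}$. Consequently, for $f\in E(t)$,*
$$\big\|[f]\big\|_{L^{2p}(0,t)}\le C\|f\|_{E(t)}. \tag{7}$$

*Proof.* Let $\phi$ be a trigonometric polynomial of degree $O(2^j)$. Bernstein's inequality in $z$, Minkowski's inequality, and Bernstein's inequality in $x$ give
$$\|\phi\|_{2q,r}\le C2^{j(\frac1q-\frac1r)}\|\phi\|_{2q,q}\le C2^{j(\frac1q-\frac1r)}\big\|\,\|\phi\|_{L^{2q}_x}\big\|_{L^q_z}\le C2^{j(\frac2q-\frac1r)}\|\phi\|_q.$$
Apply this to $f_j$ and $\nabla f_j$. By (A) and (5),
$$[f_j]\le C2^{j(2-1/p)}\|f_j\|_q\le C\min\big\{2^{j/p}\|f\|_X,\ 2^{-j/p}\|f\|_{W^{2,q}}\big\}.$$
Sum over $j$, splitting where the two bounds cross. Both geometric sums are at most $C\|f\|_X^{1/2}\|f\|_{W^{2,q}}^{1/2}$, which proves the first claim. Raising it to the power $p$ and integrating in time gives (7). ∎

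**Lemma 3 (Gronwall).** *Let $t\le T$ and $f\in E(t)$. Suppose that $\|Lf\|_q\le\alpha[f]+h$ a.e. on $(0,t)$, where $0\le\alpha\in L^{2p}(0,t)$ and $0\le h\in L^p(0,t)$. Then*
$$\|f\|_{E(t)}\le C\big(\|f(0)\|_X+\|h\|_{L^p(0,t)}\big)\exp\Big(C\int_0^t\alpha^{2p}\Big).$$

*Proof.* Put $y(s)=\|f\|_{E(s)}^p$ and $D=\|f(0)\|_X+\|h\|_{L^p(0,t)}$. By (4), Lemma 2 and Young's inequality,
$$y(s)\le CD^p+C\int_0^s\alpha^p\|f\|_X^{p/2}\|f\|_{W^{2,q}}^{p/2}\le CD^p+\tfrac12y(s)+C\int_0^s\alpha^{2p}y.$$
Absorb $\frac12y(s)$ and apply Gronwall's lemma. ∎

## 3. The nonlinearity is not singular

Let $a$ be admissible with $a_H\in W^{2,q}$. By (1) and the fundamental theorem of calculus,
$$\sup_z|a|\le C\int_{-1}^1\big(|a_H|+|\nabla a_H|\big)\,dz.$$
Since $r\ge q$, Hölder's inequality gives the usual transport estimate (cf. [10]):
$$\|a\cdot\nabla f\|_q\le\|a\|_{2q,\infty}\|\nabla f\|_{2q,q}\le C[a_H][f]. \tag{8}$$

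For admissible $a,b\in W^{2,q}$, define
$$B_\varepsilon(a,b)=a\cdot\nabla b+(\nabla_H\Pi,\ \varepsilon^{-2}\partial_z\Pi),\qquad \Pi=-\Delta_\varepsilon^{-1}\operatorname{div}(a\cdot\nabla b).$$
This field is divergence free, and $\Pi$ is even in $z$, so $B_\varepsilon(a,b)$ is admissible.

Taking the divergence of (NS) determines its pressure. For (PE), take the horizontal divergence of the vertical mean and use $\operatorname{div}_H\bar v=0$. The two systems are thus equivalent to
$$Lu_\varepsilon=-B_\varepsilon(u_\varepsilon,u_\varepsilon)\qquad\text{and}\qquad Lv=-P(u\cdot\nabla v), \tag{9}$$
respectively.

**Lemma 4.** *For admissible $a,b\in W^{2,q}$,*
$$B_\varepsilon(a,b)=\big(P(a\cdot\nabla b_H)-\varepsilon N_H,\ \ a\cdot\nabla b_3-N_3\big),\qquad N=Q_\varepsilon(0,0,G), \tag{10}$$
*where $G=G(a,b)$ is bilinear, independent of $\varepsilon$, and odd in $z$. Moreover,*
$$\|G\|_q+\|N\|_q+\|B_\varepsilon(a,b)\|_q\le C\big([a_H][b]+[a][b_H]\big). \tag{11}$$

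*Proof.* By Lemma 2, $a,b\in H^1$. Since $\operatorname{div}b=0$, mollification justifies the classical identity
$$g:=\operatorname{div}(a\cdot\nabla b)=\sum_{i,j=1}^3\partial_ia_j\,\partial_jb_i.$$
The only term containing both $a_3$ and $b_3$ is $\partial_za_3\,\partial_zb_3$, and there $\partial_za_3=-\operatorname{div}_Ha_H$. Therefore
$$|g|\le C\big(|\nabla a_H||\nabla b|+|\nabla a||\nabla b_H|\big).$$
Put $G=\int_0^z(g-\bar g)\,d\zeta$. This function is periodic, and it is odd because $g$ is even. Since $r\ge2$, Hölder's inequality gives
$$\|G\|_q\le C\|g\|_{q,1}\le C\big([a_H][b]+[a][b_H]\big).$$

With $F=a\cdot\nabla b_H$ we have $\bar g=\operatorname{div}_H\bar F$, so
$$g=\operatorname{div}_H\bar F+\partial_zG=\nabla_\varepsilon\cdot(\bar F,\varepsilon G).$$
By (6),
$$\nabla_\varepsilon\Pi=-Q_\varepsilon(\bar F,\varepsilon G)=(PF-F,0)-\varepsilon N.$$
In components, $\nabla_H\Pi=PF-F-\varepsilon N_H$ and $\varepsilon^{-2}\partial_z\Pi=-N_3$. This is (10). The remaining bounds in (11) follow from Lemma 1 and (8). ∎

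## 4. Proof of the Theorem

**Step 0: the local solution.** This is the standard contraction argument. Let $u^*=e^{t\Delta}u_0\in E(T)$. Given $\rho>0$, use (7) to choose $\tau\le T$ with $\|[u^*]\|_{L^{2p}(0,\tau)}\le\rho$. For admissible $f$ in the closed $\rho$-ball of $E(\tau)$, let $\Phi f$ solve
$$L\Phi f=-B_\varepsilon(u^*+f,u^*+f),\qquad \Phi f(0)=0.$$
Then $\Phi f$ is admissible. By (4), (7) and (11), $\|\Phi f\|_{E(\tau)}\le C\rho^2$, and $\Phi$ has Lipschitz constant at most $C\rho$. For small $\rho$ there is a fixed point $f$, and $u^*+f$ solves (NS).

The difference $U$ of two solutions $u',u''$ with the same data satisfies $\|LU\|_q\le C([u']+[u''])[U]$, so it vanishes by Lemma 3. Hence there is a unique maximal solution $u_\varepsilon$ on an interval $[0,T_*)$, with $u_\varepsilon\in E(t)$ for all $t<T_*$.

**Step 1: two Gronwall estimates.** Put $V=v_\varepsilon-v$, $M=1+\|v\|_{E(T)}$ and $J=(0,T]\cap(0,T_*)$. Suppose that $t\in J$ and
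$$\|V\|_{E(t)}\le1.$$
By (7), the norms of $[v]$ and $[v_\varepsilon]$ in $L^{2p}(0,t)$ are at most $CM$. Below, $K_1$ and $K$ depend only on $p,q,T,M$.

By (9) and (11),
$$\|Lu_\varepsilon\|_q\le C[v_\varepsilon]\,[u_\varepsilon].$$
Lemma 3, with $\alpha=C[v_\varepsilon]$ and $h=0$, gives
$$\|u_\varepsilon\|_{E(t)}\le K_1\|u_0\|_X. \tag{12}$$

Next subtract the horizontal equations in (9). By (10) with $a=b=u_\varepsilon$,
$$LV=-P\big(u_\varepsilon\cdot\nabla V+(u_\varepsilon-u)\cdot\nabla v\big)+\varepsilon N_H,\qquad V(0)=0.$$
The field $u_\varepsilon-u$ is admissible with horizontal part $V$, so (8) gives
$$\|LV\|_q\le C\big([v_\varepsilon]+[v]\big)[V]+\varepsilon\|N_H\|_q. \tag{13}$$
By (11), (7) and (12),
$$\|N\|_{L^p(0,t;L^q)}\le C\big\|[v_\varepsilon]\big\|_{L^{2p}(0,t)}\big\|[u_\varepsilon]\big\|_{L^{2p}(0,t)}\le CMK_1\|u_0\|_X.$$
Lemma 3 now gives
$$\|V\|_{E(t)}\le K\varepsilon\|u_0\|_X, \tag{14}$$
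where we may take $K\ge\max\{K_1,1\}$.

**Step 2: continuation.** Assume $K\varepsilon\|u_0\|_X<1$. The function $t\mapsto\|V\|_{E(t)}$ is continuous on $J$ and tends to $0$ as $t\to0$. By Step 1 it takes no value in $(K\varepsilon\|u_0\|_X,\,1]$. Hence it stays below $1$, and (12) and (14) hold throughout $J$.

If $T_*\le T$, then (12) gives $u_\varepsilon\in E(T_*)\subset C([0,T_*];X)$. Step 0, started from $u_\varepsilon(T_*)$, would extend the solution, contradicting maximality. Thus $T_*>T$, and (2) holds.

**Step 3: the vertical velocity.** By (1) and (2),
$$w_\varepsilon-w=-\int_0^z\operatorname{div}_HV\,d\zeta\longrightarrow0\quad\text{in }L^p(0,T;L^q)\quad\text{as }\varepsilon\to0.$$
By (2), the functions $w_\varepsilon$ lie in the closed ball of radius $K\|u_0\|_X$ of the reflexive space $E(T)$. By weak compactness, $w$ lies in the same ball. Therefore
$$\|\varepsilon(w_\varepsilon-w)\|_{E(T)}\le2K\varepsilon\|u_0\|_X.$$
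Together with (2), this proves (3). ∎

## 5. Complements

**Corollary.** *Under the hypotheses of the Theorem, $w_\varepsilon\to w$ in $E(T)$ and $\|v_\varepsilon-v\|_{E(T)}=o(\varepsilon)$. Thus the left side of (3) is $o(\varepsilon)$.*

*Proof.* On a Fourier mode of frequency $k$ with $k_3\neq0$, the map $\theta\mapsto Q_\varepsilon(0,0,\theta)$ is multiplication by
$$\frac{(\varepsilon k_3k_H,\ k_3^2)}{\varepsilon^2|k_H|^2+k_3^2}\longrightarrow(0,0,1).$$
Write $Y=L^p(0,T;L^q)$. By Lemma 1 and density,
$$Q_\varepsilon(0,0,\theta)\to(0,0,\theta)\quad\text{in }Y\qquad\text{for every }\theta\in Y\text{ that is odd in }z. \tag{15}$$

By the Theorem $u\in E(T)$, so $G(u,u)\in Y$. By (9), (10) and (15), the admissible fields $R_\varepsilon=Lu+B_\varepsilon(u,u)$ converge in $Y$ to a field with zero horizontal part. The limit is admissible, so it is zero by (1).

The difference $U=u_\varepsilon-u$ satisfies $U(0)=0$ and
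$$LU=-B_\varepsilon(u_\varepsilon,U)-B_\varepsilon(U,u)-R_\varepsilon.$$
Lemma 3, together with (2), (7) and (11), gives $U\to0$ in $E(T)$.

Consequently $G(u_\varepsilon,u_\varepsilon)\to G(u,u)$ in $Y$. By Lemma 1 and (15), the field $N_H$ in (13) tends to $0$ in $Y$. Applying Lemma 3 to (13) once more gives $\|V\|_{E(T)}=o(\varepsilon)$. ∎

The proof also covers the two extensions noted in the remarks of [3].

**Perturbed data.** Suppose (NS) starts from an admissible field $u_{0,\varepsilon}\in X$, and put
$$\delta=\|v_{0,\varepsilon}-v_0\|_X+\varepsilon\|u_{0,\varepsilon}\|_X.$$
Keep the term $\|V(0)\|_X$ when applying Lemma 3. If $K\delta<1$, Steps 0–2 give $\|u_\varepsilon\|_{E(T)}\le K\|u_{0,\varepsilon}\|_X$ and $\|v_\varepsilon-v\|_{E(T)}\le K\delta$.

**Infinite time.** Suppose $v\in E(\infty)$. Both systems conserve the spatial mean of the velocity, so $u_0$, $u_\varepsilon$ and $V$ have mean zero. On mean-zero functions the heat semigroup decays exponentially, and (4) holds with a constant independent of $T$. The time $T$ enters $K$ only through that constant and $\|v\|_{E(T)}$. Hence the Theorem holds with $T=\infty$.
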